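\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}

\begin{document}

\title[Global deformations of projective bundles]{An elementary approach to global deformations of almost homogeneous projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
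Schrack showed that in every dimension $\ge 3$ some almost homogeneous Fano projective bundle over~$\bP^2$ degenerates to a manifold which is not almost homogeneous. We give a short proof, based on one explicit equation, one rigid divisor and a count of points on a line. As a complement, we reprove his description of projective deformations of $\bP^r$-bundles over~$\bP^1$ without the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}
Let $p\colon \sX \to \Delta$ be a proper holomorphic submersion onto the unit disk, with connected fibers~$X_t$. The central fiber $X_0$ is called a \emph{global deformation} of the others, and one would like to know how much of their symmetry it retains.

By the work of Hwang and Mok, surveyed in~\cite{Mok16}, rational homogeneous manifolds with $b_2=1$ are rigid in projective families, apart from one exception found by Pasquier and Perrin~\cite{PP10}. Weber and Wi\'sniewski~\cite{WW16} proved that complete flag manifolds are rigid in families of Fano manifolds. The degeneration of $\bP^1\times\bP^1$ to a Hirzebruch surface shows that the Fano condition is needed. That limit is still \emph{almost homogeneous}: the connected automorphism group $\Aut^0 X_0$ has an open orbit. This suggests the following problem, posed in~\cite{Sch16}:

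\begin{question}
If $X_t$ is rational homogeneous, or merely almost homogeneous, for all $t\ne0$, must $X_0$ be almost homogeneous?
\end{question}

The main theorem of Schrack \cite[Thm.~5.4]{Sch16} says that the answer is no in both cases. His counterexamples are degenerations of $\bP(T_{\bP^2}\oplus\sO(1)^{\oplus r})$, $r\ge0$, obtained from a construction of Strømme~\cite{Str83}. Our aim is a simpler proof of this theorem, which is Theorem~\ref{thm:main} below.

The only earlier proof known to us is the original one. From it we keep the examples, the idea that automorphisms of~$X_0$ must preserve a certain finite set $Z\subset\bP^2$, and the use of lines to test ampleness. Its three main steps are replaced as follows.
\begin{enumerate}[(i)]
\item The general fiber is a hypersurface of bidegree $(1,1)$, and the open orbit and the Fano property can be read off from its equation. This replaces an induction on~$r$ in which vector fields are extended from divisors by deformation theory and cohomology vanishing.
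\item The set $Z$ is invariant because it is determined by a divisor on~$X_0$ which is alone in its linear system. Neither slope stability nor the Krull--Schmidt theorem is needed.
\item Only the identity fixes $Z$ pointwise, because no line contains all but one of its points. This replaces the computation of $H^0(T_{\bP^2}\otimes\sI_Z)$.
\end{enumerate}
We also write out Strømme's family, so that no result of \cite{Sch16} or~\cite{Str83} is assumed.

The whole proof is contained in sections \ref{sec:aut} and~\ref{sec:ex}. The last two sections are complements on which it does not depend. Section~\ref{sec:nonred} removes the genericity of a section chosen in Schrack's construction. Section~\ref{sec:p1} gives a new proof of the other result announced in the abstract of~\cite{Sch16}, on bundles over~$\bP^1$.

We write $\bP(V)$ for the bundle of hyperplanes in the fibers of~$V$, and $T$ for the tangent bundle of~$\bP^2$.

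\section{Automorphisms of projective bundles over $\bP^2$}\label{sec:aut}
In this section we prove one lemma for the general fiber and one for the central fiber. The first extends the classical description of $\bP(T)$ as the incidence variety of points and lines.

\begin{lem}\label{lem:hyp}
For every $r\ge0$, the manifold $X=\bP(T\oplus\sO(1)^{\oplus r})$ is almost homogeneous and Fano, of dimension $r+3$.
\end{lem}
\begin{proof}
By the Euler sequence, the fiber of $T(-1)\oplus\sO^{\oplus r}$ at $[x]\in\bP^2$ is $(\bC^3\oplus\bC^r)/\bC(x,0)$. Writing linear forms on $\bC^3\oplus\bC^r$ as pairs of row vectors $(y,w)$, we get
\[
X\cong\{([x],[y:w])\in\bP^2\times\bP^{r+2}\mid yx=0\}.
\]
By adjunction, $-K_X=\sO(2,r+2)|_X$ is ample. For $g\in\mathrm{GL}_3(\bC)$ and any $3\times r$ matrix~$B$, the map
\[
(x,y,w)\longmapsto(gx,\;yg^{-1},\;w+yB)
\]
defines an element of $\Aut^0X$. These maps act transitively on the open set $\{y\ne0\}$, since $\mathrm{GL}_3(\bC)$ is transitive on incident pairs of a point and a line, and $yB$ is arbitrary.
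\end{proof}

\begin{lem}\label{lem:fix}
Let $V$ be a vector bundle of rank $\ge2$ on~$\bP^2$. Suppose that, for some~$d$, the space $H^0(V(-d))$ is spanned by a section~$\sigma$ whose zero set $Z$ is finite and not contained in the union of a line and a point. Then $\Aut^0\bP(V)$ maps every fiber of $\pi\colon\bP(V)\to\bP^2$ to itself. In particular, it has no open orbit.
\end{lem}
\begin{proof}
Line bundles on $X=\bP(V)$ are determined by their Chern classes, so the connected group $\Aut^0X$ preserves every complete linear system. As $\pi$ is the map given by $|\pi^*\sO(1)|$, the action descends to~$\bP^2$.

The system $|\sO_X(1)\otimes\pi^*\sO(-d)|$ has a single member~$S$, defined by~$\sigma$. So $S$ is invariant, and hence so is
\[
Z=\{x\in\bP^2\mid\pi^{-1}(x)\subset S\}.
\]
Being connected, the group fixes each point of~$Z$. But the fixed points of a projective transformation $g\ne\mathrm{id}$ of~$\bP^2$ are given by its eigenspaces, so they lie in the union of a line and a point. Thus the action on~$\bP^2$ is trivial.
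\end{proof}

\section{The global deformations}\label{sec:ex}
Let $d\ge2$ and let $\tau\in H^0(T(d-3))$ have finite zero scheme~$Z$. Since $T(d-3)$ is globally generated, Bertini's theorem shows that $Z$ is finite and reduced for general~$\tau$. The length of $Z$ is
\[
c_2(T(d-3))=d^2-3d+3>0,
\]
and the Koszul complex of~$\tau$ is an exact sequence
\begin{equation}\label{eq:koszul}
0\longrightarrow\sO(3-d)\xrightarrow{\ \tau\ }T\xrightarrow{\ \tau\wedge\ }\sI_Z(d)\longrightarrow0.
\end{equation}
The following construction is due to Strømme.

\begin{prop}[{cf.~\cite[\S4]{Str83}}]\label{prop:family}
There is a rank-$2$ bundle $\sE$ on $\bP^2\times\Delta$ whose restrictions $E_t$ to $\bP^2\times\{t\}$ are isomorphic to $T$ for $t\ne0$, while $E_0$ is an extension
\begin{equation}\label{eq:ext}
0\longrightarrow\sO(d)\longrightarrow E_0\longrightarrow\sI_Z(3-d)\longrightarrow0.
\end{equation}
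\end{prop}
\begin{proof}
Choose a form $F$ of degree $2d-3$ with no zero on~$Z$, and consider on $\bP^2\times\Delta$ the maps
\begin{gather*}
\sO(3-d)\xrightarrow{\ \alpha\ }\sO(3-d)\oplus T\oplus\sO(d)\xrightarrow{\ \beta\ }\sO(d),\\
\alpha(c)=(tc,\,c\tau,\,cF),\qquad\beta(a,v,b)=Fa+\tau\wedge v-tb.
\end{gather*}
Then $\beta\alpha=0$. As $\tau$ and $F$ have no common zero, $\alpha$ and $\beta$ have rank~$1$ everywhere, so $\sE:=\ker\beta/\im\alpha$ is a bundle of rank~$2$.

For $t\ne0$, each class has a unique representative $(0,v,t^{-1}\tau\wedge v)$, so $E_t\cong T$. For $t=0$, the coordinate $a$ defines a map $E_0\to\sO(3-d)$. By~\eqref{eq:koszul}, its image is $\{a\mid Fa\in\sI_Z(d)\}=\sI_Z(3-d)$, and its kernel consists of the classes of the triples $(0,c\tau,b)$. Sending such a class to $b-cF$ identifies the kernel with~$\sO(d)$.
\end{proof}

\begin{thm}[{\cite[Thm.~5.4]{Sch16}}]\label{thm:main}
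Let $d\ge2$ and $r\ge0$. Let $\tau$ be general, by which we only mean that $Z$ is finite and reduced, and let $\sE$ be any bundle with the properties in Proposition~\ref{prop:family}. Then the family $\sX=\bP(\sE\oplus\sO(1)^{\oplus r})\to\Delta$ satisfies:
\begin{enumerate}[(i)]
\item For $t\ne0$, the fiber $X_t\cong\bP(T\oplus\sO(1)^{\oplus r})$ is almost homogeneous of dimension $r+3$.
\item For $d\ge4$, the fiber $X_0$ is not almost homogeneous.
\item The fibers $X_t$ with $t\ne0$ are Fano, and $X_0$ is not.
\end{enumerate}
\end{thm}
\begin{proof}
All assertions for $t\ne0$ are contained in Lemma~\ref{lem:hyp}. Put $V=E_0\oplus\sO(1)^{\oplus r}$, so that $X_0=\bP(V)$.

By~\eqref{eq:ext}, the space $H^0(V(-d))$ is spanned by one section, whose zero set is~$Z$. Since $T(-1)$ is globally generated, \eqref{eq:koszul} shows that $Z$ is cut out by forms of degree $d-1$. They cannot all vanish on a line, so a line contains at most $d-1$ points of~$Z$. For $d\ge4$ the set $Z$ has $d^2-3d+3>d$ points. Hence Lemma~\ref{lem:fix} applies and gives~(ii).

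Finally, let $d\ge2$ and let $\Lambda$ be a line meeting~$Z$. The image of $\sI_Z$ in $\sO_\Lambda$ is $\sO_\Lambda(-k)$ with $k\ge1$. So $V|_\Lambda$ has a quotient line bundle of degree $3-d-k\le0$, which defines a curve $C\subset X_0$ over~$\Lambda$. From $-K_{X_0}=\sO_{X_0}(r+2)\otimes\pi^*\sO(-r)$ we get
\[
-K_{X_0}.C=(r+2)(3-d-k)-r\le0,
\]
so $X_0$ is not Fano.
\end{proof}

\section{Nonreduced zero schemes}\label{sec:nonred}
The construction in \cite[Cor.~5.3]{Sch16} also takes $\tau$ general. Reducedness of $Z$ is used there implicitly, when vector fields preserving $Z$ are identified with vector fields vanishing on~$Z$. We show here that the theorem holds without this assumption. Only part~(ii) is affected. A special $\tau$ can have a two-dimensional symmetry group \cite[\S2]{BM21}, so we must use the extension class of~\eqref{eq:ext} as well as~$Z$.

\begin{prop}
Theorem~\ref{thm:main} holds for every $\tau$ with finite zero scheme.
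\end{prop}
\begin{proof}
Let $d\ge4$ and let $G\subset\mathrm{PGL}_3(\bC)$ be the image of $\Aut^0X_0$, a connected algebraic group. It suffices to prove $\dim G\le1$.

Since $\sO_{X_0}(1)$ is invariant, we have $g^*V\cong V$ for $g\in G$. For degree reasons, such an isomorphism respects the subsheaves $\sO(d)\subset\sO(d)\oplus\sO(1)^{\oplus r}\subset V$. The induced maps on $\sO(d)$ and on the double dual $\sO(3-d)$ of the last quotient are scalars. Hence $G$ preserves the scheme~$Z$. As $\Ext^1(\sO(1),\sO(d))=0$, it also preserves the class of~\eqref{eq:ext} up to scalars.

Next, $\Ext^1(T,\sO(3-d))=0$ and $\End T=\bC$. So by~\eqref{eq:koszul}, every map $T\to\sI_Z(d)$ is a multiple of $\omega:=\tau\wedge{}$. (That $Z$ determines $\tau$ is a theorem of Campillo and Olivares~\cite{CO01}.) Thus $G$ preserves $\omega$ and the class of~\eqref{eq:koszul} up to scalars. We write $\omega=\sum A_i\,dx_i$, where the forms $A_0,A_1,A_2$ have degree $d-1$ and generate~$\sI_Z$.

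The sheaf $W=\mathcal{E}xt^1(\sI_Z,\sO)$ is a line bundle on~$Z$. Since $E_0$ and $T$ are locally free, the classes of \eqref{eq:ext} and~\eqref{eq:koszul} generate $W(2d-3)$ and $W(3-2d)$. Their ratio is a generator $u$ of $\sO_Z(k)$, $k=4d-6$, which $G$ preserves up to scalars.

Suppose $\dim G\ge2$. Then $G$ is a maximal torus or contains a unipotent one-parameter subgroup. If $G$ is the diagonal torus, the forms $x_iA_i$ are scalar multiples of one monomial of degree $d\ge4$. This monomial is divisible by some~$x_j^2$, so $x_j$ divides every~$A_i$. This is impossible, as $Z$ is finite.

A unipotent one-parameter subgroup is generated, in suitable coordinates, by $\delta=x_1\partial_2+\eta x_0\partial_1$ with $\eta\in\{0,1\}$. It has no nontrivial characters, so $\delta\omega=0$ and $\delta u=0$. Let $o=(0:0:1)$, with ideal $\mathfrak m=(x_0,x_1)$. If $o\in Z$, let $Z'\subset Z$ be defined by~$\mathfrak m^2$. After scaling, $u=x_2^k+x_2^{k-1}(\lambda x_0+\mu x_1)$ on~$Z'$, and $\delta u=\delta^2u=0$ gives
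\begin{equation}\label{eq:first}
kx_1+\eta\mu x_0=0,\qquad\eta x_0=0\qquad\text{on }Z'.
\end{equation}
If $\eta=1$, then $o$ is the only fixed point, so $Z$ is supported at~$o$. By~\eqref{eq:first} and Nakayama's lemma, $Z$ has length~$1$, a contradiction. If $\eta=0$, then $\delta\omega=0$ reads $\delta A_0=\delta A_2=0$, $\delta A_1=-A_2$. So $\delta^2A_i=0$, which means that each $A_i$ is at most linear in~$x_2$. As $d-1\ge3$, all $A_i$ lie in~$\mathfrak m^2$. Then $o\in Z$ and $x_1\ne0$ on~$Z'$, contradicting~\eqref{eq:first}.
\end{proof}

\section{Projective bundles over $\bP^1$}\label{sec:p1}
In this section we reprove \cite[Thm.~3.4]{Sch16}, which continues work of Brieskorn~\cite{Bri65}. Instead of analyzing a relative Mori contraction, we show directly that a linear system is free of base points. The specialization of minimal rational curves follows Hwang and Mok~\cite{HM98}, the comparison of deformations in a fiber and in the total space follows Wi\'sniewski~\cite{Wis91}, and the slicing argument follows Kobayashi and Ochiai~\cite{KO73}.

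Let $p\colon\sX\to\Delta$ be smooth and projective, and measure degrees with a relatively ample line bundle~$A$. We identify the cohomology of each fiber with that of~$\sX$. We use three standard facts, for which see \cite[II.1--II.3]{Kol96}, \cite[Thm.~1.1]{KO73} and \cite[I.1]{Fuj90}.
\begin{enumerate}[(a)]
\item A rational curve $R\subset\sX$ moves in an irreducible family of dimension at least $-K_\sX.R+\dim\sX-3$. The closure of an irreducible family of rational curves in the relative Chow space is proper over~$\Delta$, and its members are sums of rational curves.
\item A rational curve through a very general point of a fiber is free in that fiber, hence in~$\sX$, so its deformations fill an open subset of~$\sX$. By~(a), every point of $\sX$ then lies on a sum of rational curves with the same class.
\item If $L$ is ample on an integral projective variety $Y$ of dimension~$k$, with $L^k=1$ and $h^0(L)\ge k+1$, then $(Y,L)\cong(\bP^k,\sO(1))$.
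\end{enumerate}

Fix $t\ne0$ and suppose that $X_t=\bP(\sO\oplus\sO(e_1)\oplus\dots\oplus\sO(e_r))$ over~$\bP^1$, with $r\ge1$ and all $e_i\ge0$. The tautological class $\xi$ and the fiber class~$h$ are globally generated on~$X_t$ and form a basis of $H^2(X_t,\bZ)$. They satisfy $h^2=0$, $h\xi^r=1$ and $\xi^{r+1}=\sum e_i$. The dual basis consists of the class $\ell$ of a line in a fiber and the class $c$ of a minimal section. Thus $A=a\xi+bh$ with $a=\deg\ell>0$ and $b=\deg c>0$, and the class of any curve on $X_t$ is a nonnegative integral combination of $\ell$ and~$c$.

Call the situation \emph{special} if all $e_i$ vanish and $b<a$. Put
\[
(m,H,L)=\begin{cases}(r,\xi,h)&\text{in the special case,}\\(1,h,\xi)&\text{otherwise.}\end{cases}
\]
In both cases $H^{m+1}=0$ and $H^mL^k=1$, where $k=r+1-m$.

\begin{lem}\label{lem:prime}
For $s\in\Delta$ and $1\le j\le m$, every effective cycle of class $H^j$ on $X_s$ is irreducible and of multiplicity one.
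\end{lem}
\begin{proof}
Since subvarieties have positive degree, it suffices to show that the class of each component is an integral multiple of~$H^j$.

Suppose first that we are not in the special case. By~(b), a very general point of $X_s$ lies on a component $R$ of a sum of rational curves of class~$\ell$, and cycles of class $[R]$ cover~$X_t$. If $\deg R<a$, then $[R]$ is a multiple of $c$ and $b<a$. Moreover $\xi$ is trivial on curves covering~$X_t$, so $\sum e_i=\xi^{r+1}=0$. This is the special case. Therefore $[R]=\ell$, and so $D.\ell\ge0$ for every prime divisor $D\subset X_s$. As $h.\ell=0$, each component $D$ of an effective divisor of class $h$ has $D.\ell=0$, as required.

Now consider the special case. We claim that no rational curve $R\subset X_s$ has $-K_\sX.R>0$ and $\deg R<b$. Otherwise take one of least degree. By~(a) it moves in a family of dimension $\ge r$. All curves on $X_t$ have degree $\ge b$, so by properness this family stays in~$X_s$, and by~(b) it does not cover~$X_s$. By minimality, all members of its closure are integral. They sweep out a set of dimension $\le r$, so a complete one-parameter subfamily passes through one point. Normalizing it, we get a $\bP^1$-bundle $S$ over a curve and a generically finite map $S\to X_s$ contracting a curve. The pullbacks of $h$ and $A$ are orthogonal to that curve, hence proportional, since $S$ has Picard number~$2$. As $A^2>0=h^2$ on~$S$, the pullback of $h$ is numerically trivial. So $[R]$ is a multiple of~$\ell$, and $\deg R\ge a>b$. This contradiction proves the claim.

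Since $-K_\sX.c=2$, the claim shows that every sum of rational curves of class $c$ on $X_s$ is integral. By~(b), a complete family of such curves covers~$X_s$. So any curve $\Gamma\subset X_s$ lies in the image of a ruled surface $S$ whose fibers $f$ map to curves of class~$c$. On $S$ we have $\xi.f=0$, so $\xi\equiv\nu f$ for some~$\nu$, and
\[
0\le A^2=(a\nu f+bh)^2=2ab\nu.
\]
Hence $\xi.\Gamma\ge0$, so $\xi$ is nef on~$X_s$.

A component $Y$ of an effective cycle of class $\xi^j$ has class $\lambda\xi^j+\mu h\xi^{j-1}$ with $\lambda,\mu\in\bZ$, and $\mu=\xi^{r+1-j}.Y\ge0$ by nefness. The numbers~$\mu$, counted with multiplicities, add up to zero. So they all vanish.
\end{proof}

\begin{thm}[{\cite[Thm.~3.4]{Sch16}}]
Let $p\colon\sX\to\Delta$ be a smooth projective morphism whose fibers over $\Delta\setminus\{0\}$ are $\bP^r$-bundles over~$\bP^1$. After shrinking~$\Delta$, we have $\sX\cong\bP(\sE)$ over~$\Delta$, where either
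\begin{enumerate}[(i)]
\item $\sE$ is a bundle of rank $r+1$ on $\bP^1\times\Delta$, or
\item $\sE$ is a bundle of rank $2$ on $\bP^r\times\Delta$, and $X_s\cong\bP^r\times\bP^1$ for all $s\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
Hodge numbers are constant in the family, so $H^2(\sO_\sX)=0$ and we may regard $H$ and $L$ as line bundles on~$\sX$. On $X_t$ the bundle $H$ has $h^0=m+1$ and no higher cohomology. So $p_*H$ is free of rank $m+1$. Let $U$ be the $\bC$-span of a basis of this module. No nonzero element of $U$ vanishes on a whole fiber.

Fix $s\in\Delta$ and any basis $\sigma_0,\dots,\sigma_m$ of~$U$, and let $Y_j\subset X_s$ be the scheme $\sigma_1=\dots=\sigma_j=0$. We show by induction on $j\le m$ that $Y_j$ is integral of codimension~$j$, and that the remaining $\sigma_i$ are linearly independent on it. Indeed, $Y_j$ is a Cartier divisor in $Y_{j-1}$, hence a local complete intersection of class~$H^j$, and so it is integral by Lemma~\ref{lem:prime}. A section of $H|_{Y_{j-1}}$ vanishing on $Y_j$ is a constant multiple of~$\sigma_j$, which gives the independence. Finally, the divisor of $\sigma_0$ on $Y_m$ has class $H^{m+1}=0$, so it is empty.

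Thus $U$ defines a morphism $\Phi\colon\sX\to\bP^m\times\Delta$ whose fibers are the varieties~$Y_m$. They all have dimension~$k$, so $\Phi$ is flat. On each of them $L$ is numerically a positive multiple of~$A$, hence ample, and $L^k=1$. Over $\bP^m\times\{t\}$ these polarized fibers are $(\bP^k,\sO(1))$, which has no higher cohomology. So $h^0(L)=k+1$ on all nearby fibers, and $h^0(L)\ge k+1$ on every fiber by semicontinuity. By~(c), all fibers are $(\bP^k,\sO(1))$. Hence $\sE:=\Phi_*L$ is locally free of rank $k+1$, and $\sX\cong\bP(\sE)$.

In the special case $\sE$ is trivial on $\bP^r\times\{t\}$, and a frame extends to two global sections of $\sE$ because $H^1(\sO_{\bP^r})=0$. As $\det\sE$ is trivial on each $\bP^r\times\{s\}$, these sections form a frame there for all $s$ outside a discrete set. Shrinking $\Delta$ gives~(ii).
\end{proof}

\end{document}
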